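\documentclass[prc,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Dt}{\Delta_\perp}
\newcommand{\Dl}{\Delta_\parallel}
\newcommand{\De}{\Delta_{\rm eff}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Color-spin locking as the fully gapped ground state\\
of single-flavor pairing at weak coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study single-flavor quark pairing in the color antitriplet channel at weak coupling, both in the NJL model and for one-gluon exchange. We prove that color-spin locking (CSL) gives the absolute minimum of the mean-field thermodynamic potential among all homogeneous gap functions, for every quark mass and every temperature below $T_c$. For one-gluon exchange, the gapless transverse CSL state, usually taken to be the ground state of massless quarks, is unstable at low temperature. The smallest gap at $T=0$ exceeds $0.053\,T_c$ for any mass. In the chiral limit it is $e^{-8}$ times the spin-0 gap and opens in a second transition at $e^{-7/2}\,T_c$.
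\end{abstract}

\maketitle

\section{Introduction}

Cold and dense quark matter is expected to be a color superconductor \cite{Bailin,Review}. The largest gaps belong to spin-0 pairs of different flavors. In a compact star, however, neutrality and $\beta$ equilibrium separate the Fermi surfaces and can prevent such pairs from forming. Each flavor may then pair with itself, in the color antitriplet and with total angular momentum one \cite{Schafer,ABCC,Schmitt}.

The relevance of these phases for the cooling of the star depends on the smallest gap in the spectrum, because a single ungapped branch keeps the direct Urca process open \cite{GBV}. Aguilera, Blaschke, Buballa and Yudichev \cite{ABBY} assumed the color-spin locked (CSL) pattern in a Nambu--Jona-Lasinio (NJL) model and showed that it gaps all quarks. Their smallest gap is proportional to the quark mass $M$ and disappears in the chiral limit. This leaves two questions.

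The first is whether the CSL state is the ground state. It has been compared with three other highly symmetric states (polar, planar and A), in the nonrelativistic and massless limits \cite{Schafer,Schmitt}, and numerically for selected masses in the NJL model \cite{WHR}. A minimization over all spin-1 order parameters is available near $T_c$ in Ginzburg--Landau theory \cite{Brauner}. For gluon exchange even this class is too small, since all partial waves mix in an anisotropic state. The mixing has been computed for the polar and A phases \cite{FHR1,FHR2}. To our knowledge, no argument covers all competing states.

The second question is the size of the smallest gap. In weak-coupling QCD the preferred state is commonly taken to be the transverse CSL state, which pairs only quarks of opposite helicity and leaves one third of the modes ungapped \cite{Schmitt,SSW,SY}. CSL states with an admixture of equal-helicity pairs were introduced by Sch\"afer \cite{Schafer}, and a particular mixture was found to be disfavored in Ref.~\cite{Schmitt}. On the other hand, Marhauser, Nickel, Buballa and Wambach \cite{MNBW} solved a truncated Dyson--Schwinger equation numerically at moderate density, with CSL symmetry and parity imposed. They found that such an admixture appears spontaneously and gaps all modes even for $M=0$. That work is the closest to ours. It did not determine whether the effect survives at weak coupling.

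In the present work we answer both questions in the weak-coupling limit. We derive the characteristic polynomial of an arbitrary antitriplet gap matrix and a sharp upper bound for it. From this bound we show that the CSL state is the absolute minimum for all masses and temperatures, with no assumption on symmetry, parity or partial waves. We then solve the gap equations for one-gluon exchange at arbitrary mass and obtain a lower bound on the smallest gap which stays finite for $M=0$.

The approximations are the usual ones of mean-field theory at weak coupling and are all made in Sec.~\ref{sec:model}. Sections \ref{sec:disp} and \ref{sec:ground} contain exact statements about the resulting potential.

\section{Weak-coupling model for single-flavor pairing}
\label{sec:model}

\subsection{Gap matrix and thermodynamic potential}

The flavors decouple, so we consider one flavor with mass $M$ and chemical potential $\mu>M$. We define
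\begin{equation}
\xi=M/\mu,\qquad v=\sqrt{1-\xi^2},\qquad N=\mu^2v/(2\pi^2).
\end{equation}
At weak coupling only quarks close to the Fermi surface pair. We consider homogeneous condensates in the color antitriplet which are even in frequency. The most general gap matrix on the Fermi surface is then
\begin{equation}
\Phi(\hat p)=\sum_{A=1}^3 I_A\otimes X_A(\hat p),\qquad
X_A=\begin{pmatrix}u_{1A}&w_{1A}\\ w_{2A}&u_{2A}\end{pmatrix},
\label{Phi}
\end{equation}
with $(I_A)_{BC}=-i\epsilon_{ABC}$. The complex spin matrices $X_A$ connect the states of momentum $\vec p$ with their time-reversed partners. The Pauli principle requires their traceless part to be even in $\hat p$ and their trace to be odd.

In the helicity basis, the color vectors $u_{1,2}$ describe pairs of equal helicity (longitudinal pairing) and $w_{1,2}$ pairs of opposite helicity (transverse pairing). With $\langle\dots\rangle$ the average over $\hat p$, we assign to any $\Phi$ the amplitudes
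\begin{equation}
\Dt^2=\tfrac14\langle|w_1|^2+|w_2|^2\rangle,\qquad
\Dl^2=\tfrac12\langle|u_1|^2+|u_2|^2\rangle,\qquad
S=2\Dt^2+\Dl^2 .
\label{norms}
\end{equation}
The CSL state with these amplitudes is \cite{Schafer}
\begin{equation}
X_A=\Dt\,\sigma_A^\perp+\Dl\,\hat p_A\,\vec\sigma\cdot\hat p,\qquad
\sigma_A^\perp=\sigma_A-\hat p_A\,\vec\sigma\cdot\hat p .
\label{CSL}
\end{equation}

For both interactions considered below, the potential relative to normal matter takes the form
\begin{equation}
\Omega[\Phi]=\frac N2\Big\langle\tr\big[\Phi^\dagger\cD\Phi+h(\Phi^\dagger\Phi)\big]\Big\rangle .
\label{Omega}
\end{equation}
Here $\cD$ is a linear operator on the spin and angular dependence of $\Phi$, and
\begin{equation}
h(x)=x\ln\frac{\pi T}{e^{\gamma}\Delta_0}
+T\sum_n\int d\epsilon\left[\frac xz-\ln\Big(1+\frac xz\Big)\right],
\qquad z=\omega_n^2+\epsilon^2,
\label{h}
\end{equation}
with fermionic Matsubara frequencies $\omega_n$, Euler's constant $\gamma$ and a reference gap $\Delta_0$. At $T=0$,
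\begin{equation}
h(x)=\frac12\int_0^\infty dz\left[\frac{x}{z+\Delta_0^2}-\ln\Big(1+\frac xz\Big)\right]
=\frac x2\Big(\ln\frac{x}{\Delta_0^2}-1\Big).
\label{h0}
\end{equation}
We also need the two standard representations
\begin{equation}
h'(x)=\ln\frac{\pi T}{e^\gamma\Delta_0}
+\pi T\sum_n\Big[\frac1{|\omega_n|}-\frac1{\sqrt{\omega_n^2+x}}\Big]
=\ln\frac{\sqrt x}{\Delta_0}+\int_0^\infty\frac{2\,d\epsilon}{E\,(e^{E/T}+1)},
\label{hprime}
\end{equation}
where $E=\sqrt{\epsilon^2+x}$. For $T>0$ and $x>0$ they give $0<xh''(x)<1/2$. Throughout, $\Delta_c=\pi e^{-\gamma}T_c$ denotes the BCS gap belonging to the critical temperature.

\subsection{NJL model}

We replace the ansatz of Ref.~\cite{ABBY} by $\Delta_{Ai}I_A\gamma^i$ with an arbitrary complex $3\times3$ matrix $\Delta$. Its projection on the Fermi surface is \cite{WHR}
\begin{equation}
X_A=\Delta_{Ai}\,\big(\sigma_i^\perp+\xi\,\hat p_i\,\vec\sigma\cdot\hat p\big),
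\label{NJL}
\end{equation}
so that $\Dl=\xi\Dt$ for every $\Delta$. To second order in $\Delta/\mu$, the mean-field term and the modes far from the Fermi surface contribute a multiple of $\tr\Delta^\dagger\Delta$, which can be absorbed in $\Delta_0$. The potential is therefore Eq.~(\ref{Omega}), restricted to the matrices (\ref{NJL}), with $\cD=0$ and $\Delta_0=\Delta_c$.

\subsection{One-gluon exchange}

We take $g\to0$ at fixed $\xi<1$ and keep the terms which fix the exponent and the prefactor of the gap \cite{Son,BLR,SWR}. The color sextet is repulsive at leading order and is induced only at relative order $g$. The quark self-energy rescales all gaps by a common factor \cite{BLR,FHR2}, which we include in $\Delta_0$. The gap equation is then
\begin{equation}
\Phi(\omega,\hat p)=\frac23g^2N\,\pi T\sum_{\omega'}
\Big\langle D_E\,\Gamma^0F\Gamma^{0\dagger}
+D_M\sum_{i\perp\vec k}\Gamma^iF\Gamma^{i\dagger}\Big\rangle_{\hat p'} ,
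\label{gapeq}
\end{equation}
where $F(\omega',\hat p')$ is the antitriplet part of $\Phi(\omega'^2+\Phi^\dagger\Phi)^{-1/2}$ and $\vec k=\vec p-\vec p\,'$. The electric propagator $D_E$ is Debye screened and the magnetic propagator $D_M$ is Landau damped. The vertices between positive-energy spinors are
\begin{equation}
\Gamma^0=\frac{1+\xi}2+\frac{1-\xi}2(\vec\sigma\cdot\hat p)(\vec\sigma\cdot\hat p'),\qquad
\Gamma^i=\frac v2\big(\sigma_i\,\vec\sigma\cdot\hat p'+\vec\sigma\cdot\hat p\,\sigma_i\big).
\end{equation}

Let $\hat p=\hat z$ and $\hat p'=(\sin\theta,0,\cos\theta)$, and write $c=\cos(\theta/2)$, $s=\sin(\theta/2)$. Multiplication from the right by $c-is\sigma_2$ takes us to the helicity basis at $\hat p'$. The electric vertex becomes $c-i\xi s\sigma_2$. The magnetic vertices along $\hat p+\hat p'$ and $\hat y$ become $v$ and $-ivs\sigma_3$. The sum of $\Gamma(\cdot)\Gamma^\dagger$ over these three vertices acts as
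\begin{align}
1&\to(1+v^2)\,1, &
\sigma_1&\to[(1+v^2)c^2-\xi^2s^2]\,\sigma_1-2\xi sc\,\sigma_3,\nonumber\\
\sigma_2&\to[(1+v^2)c^2+\xi^2s^2]\,\sigma_2, &
\sigma_3&\to[1+v^2-2\xi^2s^2]\,\sigma_3+2\xi sc\,\sigma_1 .
\label{map}
\end{align}

The forward singularity is the same in all channels. After subtracting the kernel of the spin-0 channel, the angular integral converges and we may set $D_E=D_M=1/k^2$. Thus
\begin{equation}
\Phi(\omega)=\bar g^2\,\pi T\sum_{\omega'}\Big(\ln\frac{\omega_c}{|\omega-\omega'|}-\cD\Big)F(\omega'),
\qquad \bar g^2=\frac{g^2v}{18\pi^2},
\label{gapeq2}
\end{equation}
with a channel-independent scale $\omega_c$. In the partial wave $J$,
\begin{equation}
\cD=\frac3{2v^2}\int_{-1}^1\frac{dx}{1-x}\,\big[1+v^2-\cK_J(x)\big],\qquad x=\cos\theta,
\end{equation}
where $\cK_J$ is the map (\ref{map}) multiplied by the appropriate Wigner functions \cite{JW}.

With $j=J(J+1)$, a complete set of spin-angle functions is
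\begin{equation}
Y_{Jm}\ \ (s),\qquad Y_{Jm}\,\vec\sigma\cdot\hat p\ \ (l),\qquad
\frac{\vec\sigma\cdot\nabla Y_{Jm}}{\sqrt j}\ \ (g),\qquad
\frac{\vec\sigma\cdot(\hat p\times\nabla Y_{Jm})}{\sqrt j}\ \ (c).
\end{equation}
The types $s$ and $l$ are longitudinal, and $g$ and $c$ are transverse. The Pauli principle allows odd $J$ for $s,l,g$ and even $J\ge2$ for $c$. Only $g$ and $l$ mix. Equation (\ref{map}) gives
\begin{align}
\cK_s&=(1+v^2)P_J, & \cK_{g,c}&=(1+v^2)c^2d^J_{11}\pm\xi^2s^2d^J_{1,-1},\nonumber\\
\cK_l&=(1+v^2-2\xi^2s^2)P_J, & \cK_{gl}&=\xi(1-x^2)P_J'/\sqrt j,
\end{align}
where $d^J_{1,\pm1}=(1\mp x)P_J'/j\pm P_J$. For $J\ge1$ we have $\int P_J\,dx=0$, $\int(1+x)P_J'\,dx=2$ and $\int(1-P_J)\,dx/(1-x)=2H_J$, with $H_J=\sum_{n=1}^J1/n$. Hence
\begin{equation}
\cD_s=\cD_l=\frac{3(1+v^2)}{v^2}H_J,\qquad
\cD_g=\cD_s-\frac3{v^2j},\qquad
\cD_c=\cD_s-\frac3j,\qquad
\cD_{gl}=-\frac{3\xi}{v^2\sqrt j}.
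\label{D}
\end{equation}
For $\xi=0$ and $J=1$ we recover the known exponents $\cD_l=6$ and $\cD_g=9/2$ \cite{Schafer,Schmitt}.\footnote{Reference \cite{Fujimoto} starts from the same massless helicity amplitudes, but treats their $^{2S+1}L_J$ components as independent channels and obtains a different ordering. We use only the conservation of $J$ and parity and keep the full kernel in each sector.}
For $\xi\to1$ the eigenvalues of $v^2\cD/3$ in the $gl$ block tend to $H_{J\mp1}$, as they must for a spin-independent Coulomb force.

It remains to eliminate the frequency dependence. Let $\Delta_0f(\omega)$, with $f(0)=1$, be the spin-0 solution at $T=0$. It has $f\simeq\sin(\bar g\ln|\omega_c/\omega|)$ for $\Delta_0\ll|\omega|<\omega_c$ and $\bar g\ln(\omega_c/\Delta_0)\simeq\pi/2$ \cite{Son}. We multiply Eq.~(\ref{gapeq2}) by $\varrho=f/\sqrt{\omega^2+\Delta_0^2f^2}$, integrate over $\omega$ and use the equation for $f$:
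\begin{equation}
\frac12\int d\omega\,\varrho\,\Phi-\pi T\sum_\omega fF
=-\bar g^2\Big(\frac12\int d\omega\,\varrho\Big)\,\pi T\sum_\omega\cD F .
\end{equation}
To leading order $\Phi(\omega,\hat p)=f(\omega)\Phi(\hat p)$, $\frac12\int d\omega\,\varrho=1/\bar g$ and $\pi T\sum F=\Phi/\bar g$. The right-hand side is thus $-\cD\Phi$. The left-hand side converges at frequencies of order $\Delta_0$, where $f=1$, and equals the antitriplet part of $\Phi\,h'(\Phi^\dagger\Phi)$.

This is the stationarity condition of Eq.~(\ref{Omega}). At a stationary point $\Omega$ equals the usual mean-field condensation energy, which at $T=0$ is $-\frac N4\langle\tr\Phi^\dagger\Phi\rangle$. For massless quarks with pairing of two colors, a reduction of this kind was carried out in Refs.~\cite{FHR1,FHR2}.

\section{Dispersion laws}
\label{sec:disp}

\subsection{Arbitrary gap matrix}

The quasiparticle energies are $\sqrt{\epsilon^2+\phi_k^2}$, where $\phi_k^2$ are the six eigenvalues of $\Phi^\dagger\Phi$. We now compute the characteristic polynomial at fixed $\hat p$. For a $2\times2$ matrix $B$ let $\tilde B=\tr B-B=\sigma_2B^T\sigma_2$. Then $B\tilde B=\det B$ and $\det(B+C)=\det B+\tr(\tilde BC)+\det C$. We define
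\begin{equation}
L=\sum_AX_AX_A^\dagger,\qquad R=\sum_AX_A^\dagger X_A,\qquad
G_{AB}=\tfrac12\tr X_AX_B^\dagger .
\end{equation}
We also define the cross product $X_4$ of the three matrices by $\tr(X_4^\dagger W)=\det[X_1,X_2,X_3,W]$ for all $W$, where each matrix is regarded as a vector with four components. It is orthogonal to all $X_A$, and $\tr X_4^\dagger X_4=8\det G$. We will show that
\begin{equation}
\det(z+\Phi^\dagger\Phi)=z^2\det(z+L)\det(z+R)
+z\,\tr\big[(z+L)X_4(z+R)X_4^\dagger\big]+|\det X_4|^2 .
\label{identity}
\end{equation}

The color blocks of $\Phi^\dagger\Phi$ are $\delta_{AB}R-X_B^\dagger X_A$. Both sides of Eq.~(\ref{identity}) are therefore invariant under $X_A\to U_{AB}X_B$ and $X_A\to V_1X_AV_2$ with unitary $U,V_1,V_2$. For $z>0$ put $Z=z+R$, $\zeta=\det Z$ and $Y_A=X_AZ^{-1/2}$, and choose $U$ such that $\tr Y_A^\dagger Y_B=n_A\delta_{AB}$. By continuity we may assume $n_A\neq0,1$. Then
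\begin{equation}
\det(z+\Phi^\dagger\Phi)=\zeta^3\det\big[\delta_{AB}-Y_B^\dagger Y_A\big]
=\zeta^3\det\big[(1-n_A)\delta_{AB}+Y_A^\dagger Y_B\big]=\zeta^3\det H .
\end{equation}
In the second step we transposed the $6\times6$ matrix and conjugated it with $1\otimes\sigma_2$. In the third step we used $\det(1+BC)=\det(1+CB)$, which gives the $2\times2$ matrix
\begin{equation}
H=\prod_B(1-n_B)\Big[1+\sum_A\frac{Y_AY_A^\dagger}{1-n_A}\Big]
=1-e_1+e_2-e_3+\sum_A\Big(1-e_1+n_A+\frac{e_3}{n_A}\Big)Y_AY_A^\dagger .
\end{equation}
Here $e_k$ are the elementary symmetric polynomials of the $n_A$.

Two relations simplify $H$. Let $R_Y=\sum_AY_A^\dagger Y_A=1-zZ^{-1}$, whose trace is $e_1$. Any $2\times2$ matrix obeys
$WW^\dagger+W^\dagger W=W\,\tr W^\dagger+W^\dagger\,\tr W+\tr WW^\dagger-|\tr W|^2$.
Inserting $W=Y_AY_B^\dagger$ and summing over $A$ and $B$, we find
\begin{equation}
e_2+\sum_An_AY_AY_A^\dagger=\det R_Y+\sum_AY_AR_YY_A^\dagger .
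\end{equation}
Next, the cross product of the $Y_A$ is $Y_4=X_4Z^{1/2}/\zeta$. The matrices $Y_A/\sqrt{n_A}$ and $Y_4/\sqrt{e_3}$ form an orthonormal basis, and the sum of $BB^\dagger$ over such a basis is $2$. Therefore
\begin{equation}
\sum_A\frac{e_3}{n_A}Y_AY_A^\dagger-e_3=e_3-Y_4Y_4^\dagger=\widetilde{Y_4Y_4^\dagger}.
\end{equation}
Together these relations give
\begin{equation}
H=\det(1-R_Y)+\sum_AY_A\,(1-\tilde R_Y)\,Y_A^\dagger+\widetilde{Y_4Y_4^\dagger}
=\frac z\zeta\,(z+L)+\frac1{\zeta^2}\,\widetilde{X_4ZX_4^\dagger},
\end{equation}
where we used $1-\tilde R_Y=zZ/\zeta$. Taking the determinant yields Eq.~(\ref{identity}).

\subsection{An upper bound}

The property we need is that, for all $z>0$,
\begin{equation}
\det(z+\Phi^\dagger\Phi)\le\big[z\kappa^2+4\det G\big]^2,\qquad \kappa=z+\tr G .
\label{bound}
\end{equation}
If $X_4=0$, this follows from $\tr(z+L)=\tr(z+R)=2\kappa$. Otherwise we choose $V_{1,2}$ so that $X_4$ is diagonal with non-negative entries. In this subsection $u_i$ and $w_i$ denote the entries of $X_A$ in that basis. Orthogonality of $X_4$ to the $X_A$ implies
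\begin{equation}
u_1=b_1e,\qquad u_2=-b_2e,\qquad X_4=\tau\,{\rm diag}(b_2,b_1),
\end{equation}
with a unit color vector $e$, $b_i\ge0$ and $\tau>0$. We write
\begin{equation}
b_{1,2}^2=\beta\pm\eta,\qquad \nu=\tfrac12(|w_1|^2+|w_2|^2),\qquad \alpha_i=e^\dagger w_i ,
\end{equation}
so that $\tr G=\beta+\nu$ and $4\det G=\tau^2\beta$.

The diagonal elements are $L_{11}=b_1^2+|w_1|^2$, $R_{11}=b_1^2+|w_2|^2$, $L_{22}=b_2^2+|w_2|^2$ and $R_{22}=b_2^2+|w_1|^2$. They satisfy
\begin{equation}
(z+L_{11})(z+R_{11})\le(\kappa+\eta)^2,\qquad
(z+L_{22})(z+R_{22})\le(\kappa-\eta)^2 .
\end{equation}
The off-diagonal elements are $L_{12}=b_1\alpha_2^*-b_2\alpha_1$ and $R_{12}=b_1\alpha_1-b_2\alpha_2^*$. They can only lower the first term of Eq.~(\ref{identity}). To the second term they contribute $2z\tau^2$ times
\begin{align}
b_1b_2\,{\rm Re}(L_{12}R_{12}^*)
&=b_1b_2\big[(b_1^2+b_2^2)\,{\rm Re}(\alpha_1\alpha_2)-b_1b_2(|\alpha_1|^2+|\alpha_2|^2)\big]\nonumber\\
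&\le b_1b_2(b_1-b_2)^2|\alpha_1\alpha_2|\le\eta^2\nu .
\end{align}
Collecting the terms, we obtain
\begin{align}
\det(z+\Phi^\dagger\Phi)
&\le\big[z(\kappa+\eta)^2+\tau^2b_1^2\big]\big[z(\kappa-\eta)^2+\tau^2b_2^2\big]+2z\tau^2\eta^2\nu\nonumber\\
&=(z\kappa^2+\tau^2\beta)^2-\eta^2\big[z^2(2\kappa^2-\eta^2)+2z\tau^2(\kappa+z)+\tau^4\big].
\end{align}
The last bracket is positive because $|\eta|<\kappa$. This proves Eq.~(\ref{bound}). Equality requires $\eta=0$, which means that $X_4$ is proportional to a unitary matrix.

\subsection{CSL state}

In the state (\ref{CSL}), $L$, $R$ and $X_4$ are multiples of the unit matrix, and $G$ has the eigenvalues $\Dt^2,\Dt^2,\Dl^2$. The bound is saturated, and $\det(z+\Phi^\dagger\Phi)=P(2\Dt^2,\Dl^2)^2$ with
\begin{equation}
P(t,y)=z(z+t+y)^2+t^2y=(z+y)\big[(z+t)^2+zy\big].
\label{P}
\end{equation}
This reproduces the known doubly degenerate gaps \cite{WHR}
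\begin{equation}
\phi_1=\Dl,\qquad \phi_\pm=\tfrac12\Big(\sqrt{8\Dt^2+\Dl^2}\pm\Dl\Big).
\label{gaps}
\end{equation}
For $\Dl\le\Dt$ the smallest of them is $\De=\Dl$.

We note that $\ln P$ is strictly concave on the cone $0\le y\le t/2$. To see this, scale $z$ to one and put $q=(1+t)^2+y$. Then $\partial_y^2\ln P<0$, and the determinant of the Hessian is
\begin{equation}
\frac{2\,[(1+t)^4-y^2-(1+y)^2]}{q^3(1+y)^2}.
\end{equation}
It is positive for $t>0$ because $1+t\ge1+2y$.

\section{Ground state}
\label{sec:ground}

\subsection{Reduction to two amplitudes}

We now compare an arbitrary $\Phi$ with a CSL state. The use of convexity follows the argument of Balian and Werthamer for $p$-wave superfluids \cite{BW}. There the optimal $\Phi^\dagger\Phi$ is a multiple of the unit matrix. This is not the case here, and Eq.~(\ref{bound}) supplies the missing step.

We begin with the interaction term for gluon exchange. Among the allowed waves in Eq.~(\ref{D}), $J=1$ has the smallest transverse entry, the smallest longitudinal entry and the largest $|\cD_{gl}|$. With the Cauchy--Schwarz inequality for the mixed term,
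\begin{equation}
\tfrac12\langle\tr\Phi^\dagger\cD\Phi\rangle\ge
Q(\Dt,\Dl)=6S+\frac6{v^2}\big(\Dt^2-2\xi\Dt\Dl+\Dl^2\big).
\label{Q}
\end{equation}
Equality requires $J=1$, and it holds for the state (\ref{CSL}). In the NJL model $Q=0$.

Next, let $G_1\ge G_2\ge G_3$ be the eigenvalues of $G(\hat p)$, and put $t=G_1+G_2$ and $y=G_3$. The point $(t,y)$ lies in the cone, and $4\det G\le t^2y$. In the helicity basis
$G=\frac12\sum_i(u_iu_i^\dagger+w_iw_i^\dagger)$.
For a unit color vector $e$ orthogonal to $w_1$ and $w_2$ we therefore have
\begin{equation}
y\le e^\dagger Ge\le\tfrac12(|u_1|^2+|u_2|^2).
\label{ybound}
\end{equation}
It follows that $\langle t+y\rangle=S$ and $\langle y\rangle\le y_*\equiv\min(\Dl^2,S/3)$. Hence
\begin{equation}
\tfrac12\langle\ln\det(z+\Phi^\dagger\Phi)\rangle\le\langle\ln P(t,y)\rangle
\le\ln P(\langle t\rangle,\langle y\rangle)\le\ln P(S-y_*,y_*).
\label{chain}
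\end{equation}
The first step is Eq.~(\ref{bound}), and the second is Jensen's inequality. The third holds because $(S-y)^2y$ increases for $0\le y\le S/3$.

By Eqs.~(\ref{h}) and (\ref{h0}), $\langle\tr h(\Phi^\dagger\Phi)\rangle$ consists of terms fixed by $\langle\tr\Phi^\dagger\Phi\rangle=4S$, minus a superposition of these logarithms with positive weights. Two cases remain.

If $\Dl\le\Dt$, Eqs.~(\ref{Q}) and (\ref{chain}) show that the CSL state with the same amplitudes has a potential at least as low as $\Phi$. This case covers the NJL model.

If $\Dl>\Dt$, we compare with the CSL state in which both amplitudes equal $\sqrt{S/3}$. It saturates the last expression in Eq.~(\ref{chain}). Its value of $Q$ is strictly lower, since
$\Dt^2-2\xi\Dt\Dl+\Dl^2\ge(1-\xi)(\Dt^2+\Dl^2)>\frac23(1-\xi)S$.

It is therefore sufficient to minimize
\begin{equation}
\Omega/N=Q+h(\phi_1^2)+h(\phi_+^2)+h(\phi_-^2)
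\label{Omega2}
\end{equation}
over $0\le\Dl\le\Dt$, with $\Dl=\xi\Dt$ in the NJL model. As a function of $(\Dt^2,\Dl^2)$, $Q$ is convex and the remainder is strictly convex. The sum grows like $S\ln S$ at large $S$. It thus has exactly one minimum. We define $T_c$ as the temperature below which this minimum is nonzero.

\subsection{Uniqueness}

Any absolute minimum must saturate all the inequalities above. In particular it has $J=1$,
\begin{equation}
X_A=\mathcal A_{Ai}\,\sigma_i^\perp+\mathcal B_{Ai}\,\hat p_i\,\vec\sigma\cdot\hat p+\mathcal C_{Ai}\,\hat p_i ,
\end{equation}
and $t=2\Dt^2$ and $y=\Dl^2$ in every direction.

If $\Dl>0$, equality in $4\det G\le t^2y$ gives $G_1=G_2$, and equality in Eq.~(\ref{ybound}) gives $u_1\parallel u_2\parallel e$. Then $w_1$ and $w_2$ are orthogonal, with $|w_i|^2=2\Dt^2$. The condition on $X_4$ gives $|u_1|=|u_2|$. If $\Dl=0$, then $X_4=0$ and $L={\rm diag}(|w_1|^2,|w_2|^2)$, so that saturation again requires $|w_i|^2=2\Dt^2$.

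Now $w_{1,2}=\sqrt2\,\mathcal A\,\epsilon_\mp$, where $\epsilon_\mp$ are the circular polarization vectors of $\hat p$. A Hermitian matrix with the same expectation value in all such vectors is a multiple of the unit matrix. Hence $\mathcal A=\Dt U$ with unitary $U$.

The vectors $u_{1,2}=(\mathcal C\pm\mathcal B)\hat p$ must be parallel to $U\hat p$ for every $\hat p$. This gives $\mathcal C\pm\mathcal B=\pm e^{i\chi_\pm}\Dl U$ with constant phases. For $\xi>0$, equality in Eq.~(\ref{Q}), or the form (\ref{NJL}), forces $\chi_\pm=0$. We have thus proved the following.

\medskip
\emph{For both interactions, for all $0\le M<\mu$ and all $0\le T<T_c$, the absolute minimum of the potential (\ref{Omega}) is the CSL state (\ref{CSL}), with a unique pair of amplitudes $0\le\Dl\le\Dt$. Every other minimum is obtained from it by a color and baryon number transformation $X_A\to U_{AB}X_B$ and, for $M=0$, by the phases $\chi_\pm$.}
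\medskip

The difference of the two phases corresponds to the axial $U(1)$ symmetry of perturbation theory. Their sum is an accidental flat direction at this order. Neither affects the spectrum.

\section{Results for the gaps}

\subsection{NJL model}

The theorem shows that the pattern assumed in Ref.~\cite{ABBY} is the ground state of that model for $\Delta\ll\mu$. At $T=0$, Eq.~(\ref{Omega2}) gives $\sum_k\phi_k^2\ln(\phi_k/\Delta_c)=0$. Together with Eq.~(\ref{gaps}) this yields
\begin{equation}
\De\simeq\frac{\xi}{\sqrt2}\,\Delta_c\qquad(\xi\ll1).
\label{NJLgap}
\end{equation}
The gap vanishes with the mass because the contact interaction enforces $\Dl=\xi\Dt$.

\subsection{One-gluon exchange}

Here the ratio $r=\Dl/\Dt$ is dynamical. The lowest eigenvalue of the $J=1$ block of Eq.~(\ref{D}) determines the ratio $r_c$ at the transition and the critical temperature:
\begin{equation}
r_c=\frac{4\xi}{1+\sqrt{1+8\xi^2}},\qquad
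\ln\frac{\Delta_0}{\Delta_c}=3+\frac{3(1-\xi r_c)}{2v^2}=3+\frac6{3+\sqrt{1+8\xi^2}} .
\label{Tc}
\end{equation}
For $\xi>0$ the term $-2\xi\Dt\Dl$ in $Q$ excludes $\Dl=0$ at any $T<T_c$. For $\xi=0$ and $T=0$ it is excluded by the term $\Dl^2\ln\Dl$ in $h(\phi_1^2)$. In both cases all quarks are gapped.

To solve the gap equations at $T=0$, we put
\begin{equation}
r=2\sqrt2\sinh\vartheta,\qquad \phi_\pm=\sqrt2\,\Dt e^{\pm\vartheta},\qquad
\ell=\ln(\sqrt2\,\Dt/\Delta_0),
\end{equation}
where $0<\vartheta\le\frac12\ln2$. The derivatives of Eq.~(\ref{Omega2}) with respect to $\Dt$ and $\Dl$ vanish if
\begin{align}
\ell+\vartheta\tanh\vartheta&=-3-\frac3{2v^2}(1-\xi r),\label{g1}\\
\ell+\frac12\ln(2\sinh\vartheta)+\frac\vartheta2\coth2\vartheta&=-3-\frac3{v^2}\Big(1-\frac\xi r\Big).
\end{align}
Their difference is a single equation for $r$,
\begin{equation}
W(\vartheta)+\frac{\vartheta}{\sinh2\vartheta}=\frac3{v^2}\Big(\frac{2\xi}r-1-\xi r\Big),
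\qquad W(\vartheta)=\ln(2\sinh\vartheta)-\vartheta\tanh\vartheta .
\label{master}
\end{equation}
Equations (\ref{Tc}) and (\ref{g1}) then give the smallest gap,
\begin{equation}
\ln\frac{\De}{\Delta_c}=W(\vartheta)+\frac{3\xi}{2v^2}(r-r_c).
\label{Deff}
\end{equation}

The left-hand side of Eq.~(\ref{master}) equals $\ln(2\sinh\vartheta)+\vartheta\coth2\vartheta-2\vartheta\tanh\vartheta$. Its derivative is at least $\coth\vartheta-4\vartheta>0$, and it rises from $-\infty$ at $r=0$ to zero at $r=1$. The right-hand side is non-increasing in $r$ and negative at $r=1$. For $\xi>0$ it vanishes at $r_c$. There is thus exactly one root, and $r_c<r<1$.

The derivative of the right-hand side with respect to $\xi$ is $3[(2/r-r)(1+\xi^2)-2\xi]/v^4>0$. Hence the root increases with the mass. Since $W$ is also increasing, Eq.~(\ref{Deff}) is bounded below by its value at $\xi=0$. There Eq.~(\ref{master}) gives $W=-3-\vartheta/\sinh2\vartheta>-7/2$. Using also $\Delta_c\ge e^{-9/2}\Delta_0$, we arrive at
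\begin{equation}
\De>\pi e^{-\gamma-7/2}\,T_c\simeq0.053\,T_c,\qquad \De>e^{-8}\Delta_0,
\label{lower}
\end{equation}
for every quark mass.

\subsection{Chiral limit}

For $M=0$ the root is $\vartheta\simeq\frac12e^{-7/2}\simeq0.015$. The bounds (\ref{lower}) are then saturated up to a relative correction $\vartheta^2/3<10^{-4}$:
\begin{equation}
\De\simeq e^{-8}\Delta_0,\qquad
\phi_\pm\simeq e^{-9/2}\big(1\pm\tfrac12e^{-7/2}\big)\Delta_0 .
\label{chiral}
\end{equation}
The ratio $\De/\phi_\pm\simeq0.03$ does not depend on the coupling. The gap found numerically in Ref.~\cite{MNBW} therefore persists at asymptotic density.

The condensation energy $NS$ exceeds that of the transverse state by a factor of only $1+\frac12e^{-7}$. A comparison of a few fixed values of $r$ does not reveal such a shallow minimum, although it changes the low-energy spectrum completely.

At finite temperature, the best transverse state has $h'(x)=-9/2$ with $x=2\Dt^2$. From Eq.~(\ref{gaps}), $\phi_\pm^2=x\pm\Dl\sqrt x+\Dl^2/2+O(\Dl^3)$. Therefore
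\begin{equation}
\frac1N\frac{\partial\Omega}{\partial\Dl^2}\bigg|_{\Dl=0}
=12+h'(0)+h'(x)+xh''(x)=3+\ln\frac T{T_c}+xh''(x).
\end{equation}
By convexity, the transverse state is the ground state if and only if this expression is non-negative. Since $0<xh''<1/2$, it is positive for $T\ge e^{-3}T_c$ and negative for $T\le e^{-7/2}T_c$. In between, $\sqrt x/T\gtrsim35$, and Eq.~(\ref{hprime}) gives $xh''=1/2$ up to exponentially small terms. The longitudinal condensate thus appears at
\begin{equation}
T_{c2}\simeq e^{-7/2}\,T_c\simeq0.030\,T_c .
\end{equation}
The transition is continuous, because the unique minimum depends continuously on $T$. It breaks the axial $U(1)$ symmetry, and any quark mass turns it into a crossover. The gapless modes of the transverse state, whose Berry monopole charges were studied in Ref.~\cite{SY}, exist only above $T_{c2}$.

\subsection{Cooling constraints}

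The analysis of Ref.~\cite{GBV}, as applied in Ref.~\cite{ABBY}, asks for a fully gapped spectrum with a smallest gap of $10$--$100$ keV which decreases with density. For gluon exchange, the first condition is met at low temperature for any mass.

For the other two conditions we can only extrapolate the weak-coupling ratios. With the values $M=30$ MeV and $\mu=400$ MeV of Ref.~\cite{ABBY}, Eq.~(\ref{master}) gives $r\simeq0.25$. The smallest gap is then $\De\simeq0.31\,T_c\simeq2.0\times10^{-3}\Delta_0$, compared with $0.094\,T_c$ from Eq.~(\ref{NJLgap}). For $\Delta_0=30$--$100$ MeV it is $60$--$200$ keV at this mass and $10$--$34$ keV at $M=0$, which overlaps the required range.

Equation (\ref{lower}) also limits the density dependence. Starting from this value of $M/\mu$, the restoration of chiral symmetry can reduce $\De/\Delta_0$ by at most a factor of six. A decrease by orders of magnitude, as obtained in Ref.~\cite{ABBY} with a density-dependent coupling, would require $\Delta_0$ itself to fall.

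\section{Conclusion}

We have shown that color-spin locking need not be assumed. At weak coupling it minimizes the mean-field potential over all homogeneous, even-frequency antitriplet gap functions, for any quark mass and any temperature below $T_c$. This holds both in the NJL model and for one-gluon exchange.

The two interactions differ in the smallest gap. In the NJL model it is proportional to the quark mass. For one-gluon exchange it is given by Eqs.~(\ref{master}) and (\ref{Deff}) and never drops below $0.053\,T_c$ at zero temperature. The transverse CSL state is the ground state only for massless quarks between $0.030\,T_c$ and $T_c$. Transport calculations at lower temperatures should use the fully gapped spectrum.

Corrections of higher order in $g$ may change the numerical ratios at compact star densities. We have also left out inhomogeneous condensates and magnetic fields, the latter of which can favor anisotropic phases \cite{FHRW}. The inequality (\ref{bound}) does not depend on the interaction and may be useful in these problems as well.

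\begin{thebibliography}{99}

\bibitem{Bailin} D.~Bailin and A.~Love, Phys.\ Rep.\ {\bf 107}, 325 (1984).

\bibitem{Review} M.~G.~Alford, A.~Schmitt, K.~Rajagopal and T.~Sch\"afer, Rev.\ Mod.\ Phys.\ {\bf 80}, 1455 (2008).

\bibitem{Schafer} T.~Sch\"afer, Phys.\ Rev.\ D {\bf 62}, 094007 (2000).

\bibitem{ABCC} M.~G.~Alford, J.~A.~Bowers, J.~M.~Cheyne and G.~A.~Cowan, Phys.\ Rev.\ D {\bf 67}, 054018 (2003).

\bibitem{Schmitt} A.~Schmitt, Phys.\ Rev.\ D {\bf 71}, 054016 (2005).

\bibitem{GBV} H.~Grigorian, D.~Blaschke and D.~Voskresensky, Phys.\ Rev.\ C {\bf 71}, 045801 (2005).

\bibitem{ABBY} D.~N.~Aguilera, D.~Blaschke, M.~Buballa and V.~L.~Yudichev, Phys.\ Rev.\ D {\bf 72}, 034008 (2005).

\bibitem{WHR} P.-p.~Wu, D.-f.~Hou and H.-c.~Ren, arXiv:1109.5359.

\bibitem{Brauner} T.~Brauner, Phys.\ Rev.\ D {\bf 78}, 125027 (2008); T.~Brauner, J.-y.~Pang and Q.~Wang, Nucl.\ Phys.\ A {\bf 844}, 216c (2010).

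\bibitem{FHR1} B.~Feng, D.-f.~Hou and H.-c.~Ren, arXiv:0711.0496.

\bibitem{FHR2} B.~Feng, D.-f.~Hou and H.-c.~Ren, arXiv:0810.3142.

\bibitem{SSW} A.~Schmitt, I.~A.~Shovkovy and Q.~Wang, Phys.\ Rev.\ D {\bf 73}, 034012 (2006).

\bibitem{SY} N.~Sogabe and Y.~Yin, arXiv:2411.08005.

\bibitem{MNBW} F.~Marhauser, D.~Nickel, M.~Buballa and J.~Wambach, Phys.\ Rev.\ D {\bf 75}, 054022 (2007), arXiv:hep-ph/0612027.

\bibitem{Son} D.~T.~Son, Phys.\ Rev.\ D {\bf 59}, 094019 (1999).

\bibitem{BLR} W.~E.~Brown, J.~T.~Liu and H.-c.~Ren, Phys.\ Rev.\ D {\bf 61}, 114012 (2000); Q.~Wang and D.~H.~Rischke, Phys.\ Rev.\ D {\bf 65}, 054005 (2002).

\bibitem{SWR} A.~Schmitt, Q.~Wang and D.~H.~Rischke, Phys.\ Rev.\ D {\bf 66}, 114010 (2002).

\bibitem{JW} M.~Jacob and G.~C.~Wick, Ann.\ Phys.\ (N.Y.) {\bf 7}, 404 (1959).

\bibitem{Fujimoto} Y.~Fujimoto, arXiv:2508.19222.

\bibitem{BW} R.~Balian and N.~R.~Werthamer, Phys.\ Rev.\ {\bf 131}, 1553 (1963).

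\bibitem{FHRW} B.~Feng, D.~Hou, H.-c.~Ren and P.-p.~Wu, Phys.\ Rev.\ Lett.\ {\bf 105}, 042001 (2010).

\end{thebibliography}
\end{document}
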